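\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}

\begin{document}

\title{Word equations over Artin-Tits monoids and Garside monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F36, 20M05; Secondary 03D35, 20F10, 20F70}

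\begin{abstract}
We determine the Artin-Tits monoids and the Garside monoids over which word equations with recognizable constraints are decidable. They are the right-angled Artin-Tits monoids and the Garside monoids with virtually abelian group of fractions. The same classification holds for the existential theory of the corresponding groups with their prefix order. For braid groups on at least three strands with the lattice operation, the existential theory is undecidable even without coefficients. In contrast, unconstrained equations over a Garside monoid with a length function are equivalent to equations over its group, and hence decidable for positive braids on three strands. The undecidability results are obtained by encoding word equations with length equalities, recently proved undecidable by Gambhir, in Garside normal forms.
\end{abstract}

\maketitle

\setlength{\parskip}{0.15cm}

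\section{Introduction}

Makanin proved that solvability of word equations over a free monoid is decidable \cite{Mak}. Many applications require the stronger version, due to Schulz \cite{Sch}, in which each variable may be confined to a regular language. Diekert, Matiyasevich and Muscholl extended this version to free partially commutative monoids \cite{DMM}, where the role of regular languages is played by recognizable sets. Equations with such constraints are the basis of the decision procedures for right-angled Artin groups \cite{DM} and for graph products \cite{DL}.

Free partially commutative monoids are precisely the right-angled Artin-Tits monoids. This raises the problem of deciding to which Artin-Tits monoids the theorem of Makanin and Schulz extends, and in particular whether it holds for the positive braid monoids $B_n^+$. As far as we know, no case outside the right-angled class has been settled. The nearest results concern groups. Equations are decidable in central extensions of hyperbolic groups \cite{Lia}, and Ciobanu, Holt and Rees showed that equations and inequations with recognizable constraints are decidable in all Artin-Tits groups on two generators \cite{CHR}.

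We solve the problem for all Artin-Tits monoids, and it turns out that the theorem does not extend at all. Write $x \preceq y$ if $x$ is a left divisor of $y$. By an \emph{atomic constraint} we mean a condition $a \not\preceq X$, where $a$ is an atom and $X$ is a variable.

\begin{introtheorem}\label{thm:A}
Let $M$ be a finitely generated Artin-Tits monoid and $G$ its Artin-Tits group. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is right-angled.
\item[(ii)] Systems of equations with atomic constraints are decidable over $M$.
\item[(iii)] The existential theory of $M$ with recognizable constraints is decidable.
\item[(iv)] The existential theory of $(G,\cdot,\preceq)$ is decidable.
\end{enumerate}
\end{introtheorem}

That (i) implies the other conditions follows from \cite{DMM,DM}. We prove the converse implications.

Artin-Tits monoids of spherical type also belong to the class of Garside monoids \cite{DP,Deh}, together with dual braid monoids, torus knot monoids and many others. Here the order $\preceq$ makes the group of fractions a lattice, whose meet we denote by $\wedge$. For this class, too, we obtain a complete answer.

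\begin{introtheorem}\label{thm:B}
Let $M$ be a Garside monoid with group of fractions $G$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is virtually abelian.
\item[(ii)] Systems of equations with atomic constraints are decidable over $M$.
\item[(iii)] The existential theory of $M$ with recognizable constraints is decidable.
\item[(iv)] The existential theory of $(G,\cdot,\preceq)$ is decidable.
\item[(v)] Solvability of a single equation over $(G,\cdot,{}^{-1},\wedge)$ is decidable.
\item[(vi)] The first-order theory of $(G,\cdot,\preceq)$ is decidable.
\end{enumerate}
\end{introtheorem}

In Theorems~\ref{thm:A} and \ref{thm:B}, equations and sentences may have coefficients. In the main examples, coefficients are not needed for undecidability.

\begin{introtheorem}\label{thm:C}
Let $M$ be a Garside monoid whose group of fractions $G$ is linear, has cyclic centre and is not virtually abelian. Then the existential theory of $(G,\cdot,{}^{-1},1,\wedge)$ without coefficients is undecidable. This applies to every irreducible spherical Artin-Tits group of rank at least two, in particular to the braid group $B_n$ for $n \geq 3$.
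\end{introtheorem}

Our last result shows that the negative conditions $a \not\preceq X$ are essential. A \emph{length function} on $M$ is a homomorphism $\ell \colon M \to (\Zz_{\geq 0},+)$ with $\ell(x) > 0$ for all $x \neq 1$.

\begin{introtheorem}\label{thm:D}
Let $M$ be a Garside monoid which admits a length function, and let $G$ be its group of fractions. Then solvability of systems of equations over $M$ is Turing equivalent to the same problem over $G$. The existential theories of $(M,\cdot)$ and $(G,\cdot)$ are Turing equivalent as well.
\end{introtheorem}

Together with \cite{CHR}, this shows that $B_3^+ = \langle a,b \mid aba = bab \rangle^+$ has decidable existential theory. So recognizable constraints destroy decidability over the monoid $B_3^+$, although they preserve it over the group $B_3$. For $n \geq 4$, we do not decide unconstrained equations over $B_n^+$. Theorem~\ref{thm:D} only identifies this problem with the one for $B_n$.

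The source of undecidability is the recent theorem of Gambhir \cite{Gam} on word equations with length equalities over a free monoid (Theorem~\ref{thm:WELC} below; see also \cite{Euc}). Garreta and Gray \cite{GG} had earlier reduced word equations with length constraints to equations over certain one-relator monoids with a relation of the form $w = 1$. Our reduction uses normal forms. The loops at a vertex of the graph of normal words multiply like words in a free monoid. We show that two coprimality conditions express both that an element is such a loop and that the loop has a prescribed length, the length being recorded by a power of the Garside element (\S~\ref{s:encode}). It then remains to find a Garside submonoid with sufficiently many loops in which these powers can be defined. This is done in \S~\ref{s:Garside} for Garside monoids and in \S~\ref{s:Artin} for Artin-Tits monoids.

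\section{Preliminaries}

We fix notation and state the results from the literature on which we rely. Throughout, $A$ denotes the finite set of atoms of the monoid $M$, and $Z(M)$ denotes its centre. We write $\Div(x)$ for the set of left divisors of $x$, and $\wedge$, $\vee$ for meets and joins with respect to $\preceq$.

\subsection{Garside monoids and normal forms}

The following facts can be found in \cite{Deh} and \cite[Chapter~I]{DDGKM}.

\begin{definition}
A Garside monoid is a non-trivial cancellative monoid $M$ such that
\begin{enumerate}
\item[(i)] for every $x \in M$, the number of factors in a decomposition of $x$ into non-trivial elements is bounded;
\item[(ii)] left and right divisibility are lattice orders;
\item[(iii)] $M$ has a Garside element, i.e., an element $\Delta$ whose left and right divisors coincide, are finite in number and generate $M$.
\end{enumerate}
\end{definition}

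Such a monoid embeds in its group of fractions $G$. Setting $g \preceq h$ if $g^{-1}h \in M$ defines a lattice order on $G$ which is invariant under left multiplication. Some power $\zeta = \Delta^e$, $e \geq 1$, is central, and for every $g \in G$ we have $g\zeta^k \in M$ for all large $k$. Every element of $M$ has finitely many divisors. The group $G$ is biautomatic.

Set $S := \Div(\Delta) \setminus \{1\}$. A word $(s_1,\dotsc,s_p)$ over $S$ is \emph{normal} if $s_is_{i+1} \wedge \Delta = s_i$ for all $i < p$. Every $x \in M$ is the product of a unique normal word $\NF(x) = (s_1,\dotsc,s_p)$, and we set $\|x\| := p$. We have
\begin{equation}\label{e:head}
 x \wedge \Delta^k = s_1 \dotsm s_{\min(k,p)} \qquad (k \geq 0).
\end{equation}
In particular, $\Div(\Delta^k)$ is in bijection with the set of normal words with at most $k$ letters. We say that $(M,\Delta)$ has \emph{polynomial growth} if $\#\Div(\Delta^k)$ is bounded by a polynomial in $k$.

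\subsection{Artin-Tits monoids}\label{ss:AT}

Let $A$ be a finite set, and let $m_{a,b} = m_{b,a} \in \{2,3,\dotsc,\infty\}$ for distinct $a,b \in A$. The Artin-Tits monoid $M$ is generated by $A$, subject to the relations $aba\dotsm = bab\dotsm$ with $m_{a,b}$ letters on each side whenever $m_{a,b} < \infty$. It is \emph{right-angled} if all $m_{a,b}$ lie in $\{2,\infty\}$. By \cite{Par}, $M$ embeds in the group $G$ with the same presentation, and we extend $\preceq$ to $G$ as above.

By \cite{BS}, any two elements of $M$ have a meet, and they have a join if they have a common right multiple. Both sides of each relation have the same length and contain the same letters. Hence word length is a length function, and for $I \subseteq A$, the submonoid $M_I$ generated by $I$ is an Artin-Tits monoid which is closed under left and right divisors. If $M$ is spherical, i.e., its Coxeter group is finite, then $M$ is a Garside monoid with Garside element $\Delta = \bigvee A$. If $M$ is in addition irreducible, then the centre of $G$ is generated by $\Delta$ or by $\Delta^2$ \cite{BS}.

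\subsection{Decision problems}

An equation over $M$ is a pair of words in variables and elements of $A$, and all systems are finite. A subset $R \subseteq M$ is \emph{recognizable} if its preimage in the free monoid $A^*$ is a regular language. A recognizable constraint is a condition $X \in R$, with $R$ given by a finite automaton for this language. The existential theory consists of the true sentences $\exists X_1 \dotsm \exists X_n \, \varphi$, where $\varphi$ is a Boolean combination of equations and of whichever constraints or relations are allowed.

\begin{lemma}\label{lem:rec}
Let $M$ be a Garside monoid or an Artin-Tits monoid. Then atomic constraints are recognizable. Hence in each of Theorems~\ref{thm:A} and \ref{thm:B}, both (iii) and (iv) imply (ii).
\end{lemma}

\begin{proof}
There is a finite set $T \subseteq M$ which contains $A$ and is closed under right divisors and under joins, whenever these exist. For Garside monoids we take $T = \Div(\Delta)$. For Artin-Tits monoids, this is the existence of a finite Garside family \cite{DDH}. Let $t \in T$ and $c \in A$. If $c$ and $t$ have no common right multiple, then $\{y \in M : cy \in tM\}$ is empty. Otherwise $c \vee t = ct'$ with $t' \in T$, and this set equals $t'M$. So the sets $tM$, $t \in T$, together with $\emptyset$, are the states of a finite automaton recognizing $aM$ for any given $a \in A$. Its complement is then recognizable too. For the last claim, note also that $X \in M$ is expressed in $G$ by $1 \preceq X$.
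\end{proof}

A \emph{length system} consists of finitely many word equations with coefficients in $\{\zero,\one\}$ and finitely many conditions $|X| = |Y|$, where $X,Y$ are variables and $|\cdot|$ is word length.

\begin{theorem}[{Gambhir \cite[Theorem~5]{Gam}}]\label{thm:WELC}
It is undecidable whether a length system has a solution in $\{\zero,\one\}^*$.
\end{theorem}

In \cite{Gam}, length equalities between arbitrary terms are allowed. Introducing a new variable for each term brings them into the above form.

\section{Encoding length systems in normal words}\label{s:encode}

In this section, we establish a general criterion for undecidability. Let $N$ be a Garside monoid with Garside element $\Delta$, and let $S = \Div(\Delta) \setminus \{1\}$. Let $\Gamma$ be the directed graph with vertex set $S$ and an edge from $s$ to $t$ whenever $(s,t)$ is normal. Non-empty normal words are then the same as paths in $\Gamma$.

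\begin{definition}
For $s \in S$, let $F_s$ consist of $1$ and all $x \in N \setminus \{1\}$ whose normal form $(s_1,\dotsc,s_k)$ is such that $s_1 = s$ and $(s_k,s)$ is normal.
\end{definition}

For $x,y \in F_s$, the concatenation $\NF(x)\NF(y)$ is normal. Hence $F_s$ is a submonoid of $N$, and $\NF \colon F_s \to S^*$ is an injective homomorphism into the free monoid on $S$.

\begin{lemma}\label{lem:loops}
If $(N,\Delta)$ does not have polynomial growth, then there exist $s \in S$ and distinct $u,v \in F_s$ with $\|u\| = \|v\|$.
\end{lemma}

\begin{proof}
Assume that no such elements exist. Then a path within a strongly connected component of $\Gamma$ is determined by its first vertex, its last vertex and its length. Indeed, two different paths with the same data could be continued back to their first vertex $s$ in the same way, and omitting the final $s$ would give two elements as in the statement. A path in $\Gamma$ never returns to a component which it has left. So it is determined by specifying, for each component that it meets, the first and last vertex in that component and their positions in the path. If $\Gamma$ has $c$ components, it follows that $\#\Div(\Delta^k) \leq (1 + (\#S)^2k^2)^c$.
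\end{proof}

\begin{lemma}\label{lem:decode}
Let $u,v \in F_s$ be distinct with $\|u\| = \|v\| = L$. Given a length system $\Sigma$, let $\Sigma(u,v)$ be obtained by replacing $\zero$ by $u$, $\one$ by $v$ and $|\cdot|$ by $\|\cdot\|$. Then $\Sigma$ has a solution if and only if $\Sigma(u,v)$ has a solution in
\[
 F_{s,L} := \{x \in F_s : L \text{ divides } \|x\|\}.
\]
\end{lemma}

\begin{proof}
Note that $L \geq 1$. Let $\iota \colon \{\zero,\one\}^* \to F_{s,L}$ be the homomorphism with $\iota(\zero) = u$ and $\iota(\one) = v$. It multiplies lengths by $L$, so it sends solutions of $\Sigma$ to solutions of $\Sigma(u,v)$.

Given $x \in F_{s,L}$, cut $\NF(x)$ into consecutive blocks of $L$ letters. Replace every block equal to $\NF(v)$ by $\one$ and every other block by $\zero$, and call the resulting word $\pi(x)$. Since $\NF$ is multiplicative on $F_s$, the map $\pi \colon F_{s,L} \to \{\zero,\one\}^*$ is a homomorphism. It divides lengths by $L$ and satisfies $\pi(u) = \zero$, $\pi(v) = \one$. So it sends solutions of $\Sigma(u,v)$ to solutions of $\Sigma$.
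\end{proof}

The next lemma describes membership in $F_s$ and length at the same time.

\begin{lemma}\label{lem:test}
Let $x,r \in N$ with $r \neq 1$, let $k \geq 0$, and set $s := r \wedge \Delta$. If
\begin{equation}\label{e:test}
 xr \wedge \Delta^k = x \quad \text{and} \quad xr \wedge \Delta = s,
\end{equation}
then $x \in F_s$ and $\|x\| = k$. If $r = s$, the converse holds as well.
\end{lemma}

\begin{proof}
Write $\NF(xr) = (t_1,\dotsc,t_p)$. As $x \neq xr$, the first equation and \eqref{e:head} give $k < p$ and $x = t_1 \dotsm t_k$. Hence $\NF(x) = (t_1,\dotsc,t_k)$ and $\NF(r) = (t_{k+1},\dotsc,t_p)$, so that $t_{k+1} = s$. The second equation says that $t_1 = s$. Thus $x \in F_s$ and $\|x\| = k$. Conversely, if $x \in F_s$, then $\NF(xs)$ is $\NF(x)$ followed by $s$, and its first letter is $s$. Now \eqref{e:test} follows from \eqref{e:head}.
\end{proof}

We call a subset of $M$ \emph{definable} if it is the solution set of a system of equations with atomic constraints in one variable.

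\begin{proposition}\label{prop:crit}
Let $M$ be a Garside monoid or an Artin-Tits monoid. Let $N \subseteq M$ be a submonoid which is closed under left and right divisors and is a Garside monoid with Garside element $\Delta$. Suppose that $(N,\Delta)$ does not have polynomial growth and that $D := \{\Delta^{ek} : k \geq 0\}$ is definable in $M$ for some $e \geq 1$. Then systems of equations with atomic constraints are undecidable over $M$.
\end{proposition}

\begin{proof}
Since $N$ is closed under divisors, the divisors and meets of its elements are the same in $N$ as in $M$. Take $s,u,v$ as in Lemma~\ref{lem:loops}. The elements $u^e$ and $v^e$ are still distinct, because their normal forms are. So we may assume that $L := \|u\| = \|v\|$ is a multiple of $e$. Consider the following system in the variables $X,W,Y,Y'$:
\begin{equation}\label{e:system}
\begin{gathered}
 W \in D, \qquad XY = W^{L/e}, \qquad Xs = sY',\\
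 a \not\preceq Y \text{ for all atoms } a \preceq s, \qquad
 a \not\preceq Y' \text{ for all atoms } a \preceq s^{-1}\Delta.
\end{gathered}
\end{equation}
We claim that $(X,W) = (x,\Delta^{ek})$ extends to a solution if and only if $x \in F_s$ and $\|x\| = Lk$.

Indeed, the equations $xy = \Delta^{Lk}$ and $xs = sy'$ force $x,y,y' \in N$. When they hold, we have
\[
 xs \wedge \Delta^{Lk} = x(s \wedge y) \quad \text{and} \quad xs \wedge \Delta = s(y' \wedge s^{-1}\Delta).
\]
The constraints in the second line of \eqref{e:system} say exactly that $s \wedge y = 1$ and $y' \wedge s^{-1}\Delta = 1$. Hence suitable $y,y'$ exist if and only if $xs \wedge \Delta^{Lk} = x$ and $xs \wedge \Delta = s$. The claim follows from Lemma~\ref{lem:test}.

Now let $\Sigma$ be a length system. Take the word equations of $\Sigma(u,v)$. For every variable $X$ of $\Sigma$, add a copy of \eqref{e:system} with new variables $W_X,Y_X,Y'_X$. For every condition $|X_1| = |X_2|$, add the equation $W_{X_1} = W_{X_2}$. The resulting system is computable from $\Sigma$. By the claim, it is solvable in $M$ if and only if $\Sigma(u,v)$ is solvable in $F_{s,L}$. We conclude by Lemma~\ref{lem:decode} and Theorem~\ref{thm:WELC}.
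\end{proof}

\section{Equations over Garside monoids}\label{s:Garside}

We now prove Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D}. Let $M$ be a Garside monoid with Garside element $\Delta$ and group of fractions $G$, and fix a non-trivial central power $\zeta \in M$ of $\Delta$.

\subsection{Central elements}

Commutation with the atoms defines $Z(M)$, but this monoid need not be cyclic. We use atomic constraints to cut out cyclic pieces of it. The next three lemmas are variants of parts of Picantin's description of the centre and quasi-centre \cite{Pic}. We give direct proofs in the form needed here.

For $q \in M$, write $\phi_q(x) := q^{-1}xq$ and $\supp(q) := A \cap \Div(q)$. Set $Q := \{q \in M : \phi_q(M) \subseteq M\}$ and $m := (\#\Div(\zeta))!$.

\begin{lemma}\label{lem:Q}
Let $q \in Q$ and $z,z' \in Z(M)$.
\begin{enumerate}
\item[(i)] $\phi_q$ is an automorphism of $M$, and $q^m \in Z(M)$.
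\item[(ii)] The left and right divisors of $q$ coincide. In particular, $\Div(q)$ is closed under left and right divisors.
\item[(iii)] $\supp(q^k) = \supp(q)$ for all $k \geq 1$.
\item[(iv)] The elements $d := z \wedge z'$, $d^{-1}z$ and $d^{-1}z'$ lie in $Q$.
\item[(v)] $\Div(zz') = \Div(z)\Div(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The injective endomorphism $\phi_q$ fixes $\zeta$. So it permutes the finite generating set $\Div(\zeta)$, and $\phi_q^m = \mathrm{id}$.

(ii) If $q = xy$, then $q = y\phi_q(x) = \phi_q^{-1}(y)x$.

(iii) Let $k \geq 2$, and let $a$ be an atom with $a \preceq q^k$ and $a \not\preceq q$. We have $q \preceq a \vee q \preceq aq = q\phi_q(a)$. As $\phi_q(a)$ is an atom and $a \vee q \neq q$, it follows that $q\phi_q(a) = a \vee q \preceq q^k$. Hence $\phi_q(a) \preceq q^{k-1}$, and applying $\phi_q^{-1}$ gives $a \preceq q^{k-1}$. Repeating this step, we reach the contradiction $a \preceq q$.

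(iv) For $x \in M$, we have $xd = xz \wedge xz' = zx \wedge z'x \succeq d$. So $d \in Q$. Conjugation by $d^{-1}z$ or by $d^{-1}z'$ is $\phi_d^{-1}$, which preserves $M$ by (i).

(v) If $x \preceq z$ and $y \preceq z'$, then $xy \preceq xz' = z'x \preceq z'z$. Conversely, let $x \preceq zz'$ and set $x_1 := x \wedge z$. Since $x \preceq xz' = z'x$, we obtain $x \preceq z'x \wedge z'z = z'x_1 = x_1z'$. Hence $x_1^{-1}x \in \Div(z')$.
\end{proof}

\begin{lemma}\label{lem:Nz}
For $1 \neq z \in Z(M)$, the set $N_z := \bigcup_k \Div(z^k)$ is the submonoid generated by $\supp(z)$. It is closed under left and right divisors, and it is a Garside monoid with Garside element $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Q}~(v), (ii) and (iii), $N_z$ is a submonoid, it is closed under left and right divisors, and its atoms are the elements of $\supp(z)$. Any two of its elements divide a common power of $z$ on both sides. So $N_z$ is a sublattice of $M$ for both divisibility orders. The remaining axioms are inherited from $M$ or follow from Lemma~\ref{lem:Q}~(ii).
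\end{proof}

We call $I \subseteq A$ a \emph{block} if it is minimal with respect to inclusion among the sets $\supp(z)$, $1 \neq z \in Z(M)$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(i)] For every block $I$, there exists $\delta_I \neq 1$ such that
\[
 Z_I := \{z \in Z(M) : \supp(z) \subseteq I\} = \{\delta_I^k : k \geq 0\}.
\]
This set is definable in $M$.
\item[(ii)] Every $z \in Z(M)$ has a positive power which is a product of elements of the form $\delta_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $z,z' \in Z_I$ and write $z = dq$, $z' = dq'$ with $d = z \wedge z'$. By Lemma~\ref{lem:Q}, $q$ and $q'$ lie in $Q$ and their supports are contained in $I$. These supports are disjoint because $q \wedge q' = 1$. If both $q$ and $q'$ were non-trivial, then $q^m$ would be a non-trivial central element with $\supp(q^m) = \supp(q) \subsetneq I$, which is impossible. So $Z_I$ is totally ordered by $\preceq$. Moreover, if $z \preceq z'$, then $z^{-1}z' \in Z_I$.

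Since elements have finitely many divisors, $Z_I$ has a least non-trivial element $\delta_I$. Dividing repeatedly by $\delta_I$ shows that every element of $Z_I$ is a power of $\delta_I$, and all these powers lie in $Z_I$ by Lemma~\ref{lem:Q}~(iii). Finally, $Z_I$ is defined by the equations $Xa = aX$ for $a \in A$ and the constraints $a \not\preceq X$ for $a \in A \setminus I$.

(ii) We argue by induction on $\#\supp(z)$, the case $z = 1$ being trivial. Choose a block $I \subseteq \supp(z)$. The increasing sequence $z \wedge \delta_I^k$ is eventually constant, and its final value $d$ is the greatest left divisor of $z$ in $N_{\delta_I}$. Write $z = dq$. If $a \in I$ and $a \preceq q$, then $da$ is a greater divisor of $z$ in $N_{\delta_I}$. Hence $\supp(q) \subseteq \supp(z) \setminus I$. The elements $d$ and $q$ lie in $Q$, and they commute because $z$ is central. So $z^m = d^mq^m$, where $d^m \in Z_I$ and $q^m$ is central with support $\supp(q)$. The induction hypothesis applies to $q^m$.
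\end{proof}

\subsection{Classification of the decidable cases}

\begin{lemma}\label{lem:growth}
Suppose that $G$ is not virtually abelian. Then $(M,\Delta)$ does not have polynomial growth, and there is a block $I$ such that $(N_{\delta_I},\delta_I)$ does not have polynomial growth.
\end{lemma}

\begin{proof}
If $g$ is a product of $k$ elements of $\Div(\Delta)^{\pm 1}$, then $g\zeta^k$ is a product of $k$ divisors of $\zeta^2$, and hence lies in $\Div(\zeta^{2k})$. So if $(M,\Delta)$ has polynomial growth, then $G$ has polynomial growth and is virtually nilpotent by Gromov's theorem \cite{Gro}. But $G$ is biautomatic, and polycyclic subgroups of biautomatic groups are virtually abelian \cite{GS}. This proves the first claim.

By Lemma~\ref{lem:blocks}~(ii), we have $\Delta^p = \delta_{I_1} \dotsm \delta_{I_r}$ for some $p \geq 1$ and some blocks $I_j$, not necessarily distinct. Lemma~\ref{lem:Q}~(v) gives
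\[
 \#\Div(\Delta^k) \leq \#\Div(\Delta^{pk}) \leq \prod_{j=1}^r \#\Div(\delta_{I_j}^k),
\]
and the second claim follows.
\end{proof}

For the decidable cases, we recall a standard interpretation in Presburger arithmetic. A subset of $G$ is \emph{rational} if it is the image of a regular language over $A^{\pm 1}$.

\begin{lemma}\label{lem:Presburger}
If $G$ is virtually abelian, then its first-order theory with coefficients and with predicates for rational subsets is decidable.
\end{lemma}

\begin{proof}
Choose a normal subgroup $H \cong \Zz^d$ of finite index and a transversal $T \ni 1$, and identify $G = HT$ with $\Zz^d \times T$. For fixed $t,t' \in T$, the $H$-coordinate of $(ht)(h't')$ is an affine function of $(h,h')$, and its $T$-coordinate is constant. So multiplication is Presburger definable.

Given an automaton for a rational set $R$, replace each transition $p \xrightarrow{a} p'$ by the transitions $(p,t) \to (p',t')$, where $t \in T$ and $Hta = Ht'$, with label $ta(t')^{-1} \in H$. This shows that $\{h \in H : ht \in R\}$ is a rational subset of $\Zz^d$ for every $t \in T$. It is therefore effectively semilinear by Parikh's theorem. The claim follows from decidability of Presburger arithmetic.
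\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The monoid $M$ and its recognizable subsets are rational subsets of $G$. So (i) implies (iii) and (vi) by Lemma~\ref{lem:Presburger}. As $\wedge$ is first-order definable from $\preceq$, (vi) implies (iv) and (v). Each of (iii) and (iv) implies (ii) by Lemma~\ref{lem:rec}.

(v) $\Rightarrow$ (ii): The condition $X \in M$ is equivalent to $X \wedge 1 = 1$. For $X \in M$ and $a \in A$, the constraint $a \not\preceq X$ is equivalent to $a \wedge X = 1$. So a system as in (ii) translates into equations $w_1 = \dotsb = w_r = 1$ over $(G,\cdot,{}^{-1},\wedge)$. They are equivalent to the single equation $\bigwedge_i (w_i \wedge w_i^{-1}) = 1$, since this equation forces $w_i \in M \cap M^{-1} = \{1\}$.

(ii) $\Rightarrow$ (i): If $G$ is not virtually abelian, take $I$ as in Lemma~\ref{lem:growth}. By Lemmas~\ref{lem:Nz} and \ref{lem:blocks}~(i), Proposition~\ref{prop:crit} applies to $N_{\delta_I}$, with Garside element $\delta_I$ and $e = 1$.
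\end{proof}

\subsection{Sentences without coefficients}

To prove Theorem~\ref{thm:C}, we replace the coefficients in our encoding by existentially quantified variables. We have to make sure that every admissible choice of their values gives a correct encoding. We begin with the centre.

\begin{lemma}\label{lem:centre}
If $G$ is linear, then $Z(M)$ is defined in $(G,\cdot,{}^{-1},1,\wedge)$ by an existential formula without coefficients.
\end{lemma}

\begin{proof}
Call $(g_1,h_1,\dotsc,g_c,h_c)$ a ladder of length $c$ if every $h_i$ commutes with $g_1,\dotsc,g_{i-1}$ but not with $g_i$. If $G \subseteq \mathrm{GL}_d(K)$, then for a ladder, the spaces of matrices commuting with $g_1,\dotsc,g_i$ decrease strictly with $i$. So $c \leq d^2$. Let $c$ be the maximal length of a ladder in $G$.

An element $z$ is central if and only if there is a ladder of length $c$ such that $z$ commutes with $g_1,\dotsc,g_c$. Indeed, if such a $z$ failed to commute with some $g$, we could extend the ladder by $(g,z)$. This condition is existential, and it remains to add the equation $z \wedge 1 = 1$.
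\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since the centre of $G$ is cyclic and $M \cap M^{-1} = \{1\}$, every $1 \neq z \in Z(M)$ has a positive power in common with $\zeta$. By Lemma~\ref{lem:Q}~(iii), $\supp(z) = A$. So $A$ is a block, and $\delta := \delta_A$ is a Garside element of $M$ with $Z(M) = \{\delta^k : k \geq 0\}$. In this proof, all normal forms are taken with respect to $\delta$.

Given a length system $\Sigma$, we form a sentence $\Phi_\Sigma$. Its variables are $r,\varepsilon,z_0,u,v$ and, for every variable $X$ of $\Sigma$, three variables $X,z_X,w_X$. Write $\rho(x,z)$ for the conjunction
\[
 x \wedge 1 = 1, \qquad xr \wedge z = x, \qquad xr \wedge \varepsilon = r.
\]
The sentence $\Phi_\Sigma$ asserts that there are values of these variables such that
\begin{enumerate}
\item[(a)] $r \wedge 1 = 1$, $r \neq 1$, and $\varepsilon$, $z_0$ and all $z_X$ lie in $Z(M)$;
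\item[(b)] $\rho(u,z_0)$, $\rho(v,z_0)$ and $u \neq v$;
\item[(c)] $\rho(X,z_X)$, $\rho(w_X,z_X^4)$ and $w_Xu^2v^2 = u^2v^2w_X$ for all $X$;
\item[(d)] the word equations of $\Sigma(u,v)$ hold, and $z_X = z_Y$ for every condition $|X| = |Y|$ of $\Sigma$.
\end{enumerate}
By Lemma~\ref{lem:centre}, $\Phi_\Sigma$ can be written as an existential sentence without coefficients. In view of Theorem~\ref{thm:WELC}, it suffices to show that it holds if and only if $\Sigma$ is solvable.

Suppose that $\Sigma$ is solvable. Lemmas~\ref{lem:growth} and \ref{lem:loops} provide $s$ and distinct $u,v \in F_s$ of the same length $L$. Lemma~\ref{lem:decode} provides a solution of $\Sigma(u,v)$ in $F_{s,L}$. Set $r := s$, $\varepsilon := \delta$ and $z_0 := \delta^L$. If the value of $X$ has length $Lk$, set $z_X := \delta^{Lk}$ and $w_X := (u^2v^2)^k$. Then (a)--(d) hold by Lemma~\ref{lem:test}.

Conversely, suppose that (a)--(d) hold. By (b), we have $r \preceq \varepsilon$. So $\varepsilon \neq 1$ and thus $\delta \preceq \varepsilon$. Set $s := r \wedge \delta$. If $\rho(x,\delta^k)$ holds, then $xr \wedge \delta = xr \wedge \varepsilon \wedge \delta = s$, so that $x \in F_s$ and $\|x\| = k$ by Lemma~\ref{lem:test}. Hence $u$ and $v$ are distinct elements of $F_s$ of the same length $L$, the values of the variables $X$ solve $\Sigma(u,v)$ in $F_s$, and $w_X \in F_s$ with $\|w_X\| = 4\|X\|$.

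It remains to see that $L$ divides $\|X\|$. The words $\NF(u)$ and $\NF(v)$ are distinct and of equal length, so they do not commute in $S^*$. By the theorem of Lyndon and Sch\"utzenberger \cite{LS}, words satisfying $x^iy^j = z^k$ with $i,j,k \geq 2$ commute pairwise. So $\NF(u)^2\NF(v)^2$ is not a proper power, and the only words commuting with it are its powers. By (c), $\NF(w_X)$ is one of these. Thus $4L$ divides $\|w_X\| = 4\|X\|$, and $\Sigma$ is solvable by Lemma~\ref{lem:decode}.

Finally, an irreducible spherical Artin-Tits group has cyclic centre \cite{BS} and is linear \cite{Big,Kra,CW,Dig}. If its rank is at least two, it contains a free monoid of rank two by Lemma~\ref{lem:free} below, so it is not virtually abelian.
\end{proof}

\subsection{Equations without constraints}

In \eqref{e:system}, the equation $XY = W^{L/e}$ bounds $\|X\|$ from above, while the matching lower bound comes from the constraints. Without constraints, positivity of a variable can either be arranged for free or confines that variable to a finite set.

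\begin{proof}[Proof of Theorem~\ref{thm:D}]
We treat systems of equations and inequations. Neither of the two reductions introduces new inequations, so both claims follow.

First take a system over $G$. Introduce a variable $Z$ with equations $Za = aZ$, $a \in A$. For every variable $X$, introduce $X_+,X_-$ with $X_+X_- = Z^2$, and substitute $X_+Z^{-1}$ for $X$ and $X_-Z^{-1}$ for $X^{-1}$. Write every coefficient as $g\zeta^{-j}$ with $g \in M$. As $Z$ and $\zeta$ are central, we can clear denominators, and we obtain a system over $M$. Its solutions give solutions of the original system. Conversely, every solution in $G$ arises in this way, with $Z$ a large power of $\zeta$.

Now take a system over $M$ in the variables $X_1,\dotsc,X_n$, with equations $U_i = V_i$ and possibly some inequations. Let $C_{ij}$ be the number of occurrences of $X_j$ in $U_i$ minus the number in $V_i$. Applying the length function, we obtain an integer vector $b$ such that for every solution $(x_j)$, the vector $(\ell(x_j))$ lies in the polyhedron
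\[
 P := \{h \in \Qz_{\geq 0}^n : Ch = b\}.
\]
If $P$ is empty, there is no solution. Otherwise, let $J$ be the set of indices $j$ for which $h_j$ is unbounded on $P$. An index $j$ lies in $J$ if and only if there is $y \in \Qz_{\geq 0}^n$ with $Cy = 0$ and $y_j > 0$. Adding such vectors and clearing denominators gives $y \in \Zz_{\geq 0}^n$ with $Cy = 0$ and $\{j : y_j > 0\} = J$.

By linear programming, we can compute $J$ and an upper bound for all $h_j$ with $j \notin J$. There are only finitely many elements of $M$ of bounded length, and we can list them. Substitute them for the variables $X_j$, $j \notin J$, in all possible ways. This gives finitely many systems in the variables $X_j$, $j \in J$, and the original system is solvable in $M$ if and only if one of these is.

It suffices to show that each of these systems is solvable in $M$ as soon as it is solvable in $G$. Let $(x_j)_{j \in J}$ be a solution in $G$, and set
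\[
 x_j(t) := x_j\zeta^{ty_j} \qquad (t \in \Zz_{\geq 0}).
\]
Since $\zeta$ is central and $Cy = 0$, the elements $x_j(t)$ satisfy all the equations. Since $y_j > 0$, they lie in $M$ for large $t$. For an inequation $U \neq V$, the value of $UV^{-1}$ at $(x_j(t))$ has the form $g\zeta^{ct}$ with $g \neq 1$ and $c \in \Zz$. As $\zeta$ has infinite order, this value is trivial for at most one $t$. So $(x_j(t))$ is a solution in $M$ for all large $t$.
\end{proof}

\section{Equations over Artin-Tits monoids}\label{s:Artin}

We prove Theorem~\ref{thm:A} and then discuss the case of two generators.

\subsection{Classification of the decidable cases}

Let $M$ be an Artin-Tits monoid, and let $I = \{a,b\} \subseteq A$ with $3 \leq m_{a,b} < \infty$. Then $M_I$ is a Garside monoid with Garside element $\Delta := a \vee b$. By \S~\ref{ss:AT}, we have $Z(M_I) = \{\Delta^{ek} : k \geq 0\}$ for some $e \in \{1,2\}$.

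\begin{lemma}\label{lem:free}
The elements $a^2$ and $b^2$ generate a free monoid of rank two, and $(M_I,\Delta)$ does not have polynomial growth.
\end{lemma}

\begin{proof}
A word in $a^2$ and $b^2$ contains neither $aba$ nor $bab$, so no defining relation applies to it. A product of $2k$ atoms of $M_I$ divides $\Delta^{2k}$. Hence $\#\Div(\Delta^{2k}) \geq 2^k$.
\end{proof}

The centralizer of $M_I$ in $M$ may be much larger than $Z(M_I)$. Again, atomic constraints remove the excess.

\begin{lemma}\label{lem:ATcentre}
An element $z \in M$ lies in $Z(M_I)$ if and only if $za = az$, $zb = bz$ and $c \not\preceq z$ for all $c \in A \setminus I$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. For the converse, we have to show that they imply $z \in M_I$.

Every $x \in M$ has a greatest left divisor $H(x)$ in $M_I$, namely the final value of the increasing sequence $x \wedge \Delta^k$. For $p \in M_I$, we have $H(px) = pH(x)$. Indeed, $pH(x) \preceq H(px)$, so $H(px) = py$ for some $y \in M_I$ with $H(x) \preceq y \preceq x$, and this forces $y = H(x)$.

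Write $z = pr$ with $p = H(z)$, so that $H(r) = 1$. For $c \in I$, we have
\[
 cp = H(cz) = H(zc) = pH(rc).
\]
Comparing lengths, we see that $c' := H(rc)$ is an element of $I$. Moreover, $prc = cpr = pc'r$, and hence $rc = c'r$. By cancellation, $c \mapsto c'$ is injective, so it is a permutation of $I$. Therefore $rM_I = M_Ir$, and $z = pr$ is a right multiple of $r$. If $r \neq 1$, take an atom $d \preceq r$. Then $d \notin I$ because $H(r) = 1$, and $d \preceq z$, contrary to our assumption. So $z = p \in M_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $M$ is right-angled. By \cite{DMM,DM}, the existential theory of a finitely generated free partially commutative monoid with recognizable constraints is decidable. This is (iii). By \cite{DM}, the existential theory of $G$ with normalized rational constraints is decidable. Here a subset of $G$ is normalized rational if the reduced representatives of its elements form a recognizable subset of the free partially commutative monoid on $A^{\pm 1}$. Both $M$ and $G \setminus M$ have this property, because an element lies in $M$ if and only if its reduced representative contains no letter from $A^{-1}$. Since $g \preceq h$ means $g^{-1}h \in M$, we obtain (iv).

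Each of (iii) and (iv) implies (ii) by Lemma~\ref{lem:rec}. Finally, if $M$ is not right-angled, then there is a subset $I$ as above. By Lemmas~\ref{lem:free} and \ref{lem:ATcentre}, Proposition~\ref{prop:crit} applies to $N = M_I$, so (ii) fails.
\end{proof}

\subsection{Monoids with two generators}

\begin{corollary}\label{cor:two}
Let $M$ be an Artin-Tits monoid on two generators with $3 \leq m_{a,b} < \infty$, or let $M = \langle a,b \mid a^p = b^q \rangle^+$ with $p,q \geq 2$. Then the existential theory of $(M,\cdot)$ is decidable, whereas systems of equations with atomic constraints are undecidable over $M$.
\end{corollary}

\begin{proof}
These are Garside monoids \cite{DP}, and they admit length functions. In the second case, take $\ell(a) = q$ and $\ell(b) = p$. Their groups are virtually direct products of $\Zz$ with a free group (see \cite{CHR,NB}), so they have decidable existential theory by \cite{CHR}. The first claim follows from Theorem~\ref{thm:D}. The second claim follows from Theorem~\ref{thm:A} in the first case. In the second case, the free group can be taken of rank $(p-1)(q-1)$ by \cite{NB}, and Theorem~\ref{thm:B} applies provided that $(p,q) \neq (2,2)$. The pair $(p,q) = (2,2)$ has to be excluded from the second claim: its group is virtually $\Zz^2$, so that all the problems in Theorem~\ref{thm:B} are decidable for it.
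\end{proof}

\begin{example}
For $B_3^+ = \langle a,b \mid aba = bab \rangle^+$, the encoding of \S~\ref{s:encode} is very short. Take $\Delta = aba$, $s = a$, $u = a^4$ and $v = a^3b^2a$. The normal forms of $u$ and $v$ are $(a,a,a,a)$ and $(a,a,ab,ba)$, so $L = 4$, and $e = 2$. The system \eqref{e:system} becomes
\[
 Wa = aW, \quad Wb = bW, \quad XY = W^2, \quad Xa = aY', \quad a \not\preceq Y, \quad b \not\preceq Y'.
\]
\end{example}

\begin{remark}
In a free monoid, the constraint $a \not\preceq X$ can be eliminated, since it says that $X$ is empty or begins with another letter. Corollary~\ref{cor:two} and the symmetry between $a$ and $b$ show that in $(B_3^+,\cdot)$, the set $\{x : a \not\preceq x\}$ is not defined by any existential formula with coefficients.
\end{remark}

\end{document}
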